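\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\Lt}{\otimes^{\mathrm L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}

\begin{document}
\title{Factorizations of multigraded Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

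\begin{abstract}
We prove that a noetherian Artin-Schelter regular algebra with a second grading is, as a vector space, an ordered product of finitely many canonical subquotient algebras, and that these factors are again noetherian and Artin-Schelter regular. There is no restriction on the dimension, the generators or the relations. Conversely, such a factorization in two opposite orders implies regularity. We also determine the action of the Nakayama automorphism on each factor. It follows that noetherian Koszul regular algebras generated in bidegrees $(1,0)$ and $(0,1)$ are twisted tensor products, and that GK-dimension equals global dimension for noetherian regular algebras of dimension $d$ with a grading of rank at least $d-2$.
\end{abstract}

\maketitle

\section*{Introduction}
Twisted tensor products, which include Ore extensions and trimmed double Ore extensions (\cite{ZZ1}), are a basic source of Artin-Schelter regular (AS-regular) algebras. Suppose that $A$ and $A'$ are AS-regular, that $A'$ has a pure resolution, and that the twisting map $\tau=(\sigma,\delta)$ is given by an invertible homomorphism $\sigma:A\to\mathbb M_m(A)$ and a $\sigma$-derivation $\delta$. Then $A\otimes^\tau A'$ is AS-regular by a theorem of Wang, Shen and Lu (\cite{WSL}). Shen, Zhou and Lu described its Nakayama automorphism under noetherian hypotheses, by means of a determinant and a homological determinant of $\sigma$ (\cite{SZL}).

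Classification calls for results in the opposite direction: which AS-regular algebras are built from smaller ones? The natural candidates are those with a second grading. They are plentiful, since the eigenvalues of the Nakayama automorphism define such a grading unless they are all roots of unity. These eigenvalues organize the classification in dimension three (\cite{AS}) and the recent work of Ingalls in dimension four (\cite{In}).

The answers known to us concern small dimensions or special presentations. Zhang and Zhang proved that a noetherian Koszul AS-regular algebra of dimension four, generated in bidegrees $(1,0)$ and $(0,1)$, is an Ore extension or a trimmed double Ore extension (\cite[Theorem 0.2]{ZZ2}). Other bigraded algebras of dimensions four and five have been treated by explicit computation (\cite{LPWZ,RZ,FV,ZL1}). In arbitrary dimension, Poincar\'e-Birkhoff-Witt (PBW) bases have been obtained from a coproduct (\cite{Kh}) or from an assumption on the Gr\"obner basis (\cite{ZL2}). We show that for noetherian algebras a factorization is forced by regularity alone.

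A \emph{weighted algebra} is a connected graded algebra $C$ with a compatible second grading by real numbers, called the weight. The \emph{slope} of a homogeneous element of positive degree is its weight divided by its degree. Let $C^{<\lambda}$ and $C^{>\lambda}$ be the spans of the elements of slope less than and greater than $\lambda$, and let $C^\lambda$ be the subalgebra spanned by $1$ and the elements of slope $\lambda$. Put
$$
B_\lambda=C^\lambda/(C^\lambda\cap C^{<\lambda}C^{>\lambda}),\qquad
B'_\lambda=C^\lambda/(C^\lambda\cap C^{>\lambda}C^{<\lambda}).
$$
We call $B_\lambda$ the \emph{factor} of slope $\lambda$. After choosing graded linear sections of these quotients, we can multiply their elements in $C$.

\begin{maintheorem}\label{main:factorization}
A noetherian weighted algebra $C$ is AS-regular if and only if there are real numbers $\lambda_1<\dots<\lambda_s$ such that
\begin{enumerate}
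\item $B_\lambda=B'_\lambda=k$ for all other $\lambda$;
\item both multiplication maps
$$
B_{\lambda_1}\otimes\dots\otimes B_{\lambda_s}\longrightarrow C\longleftarrow B'_{\lambda_s}\otimes\dots\otimes B'_{\lambda_1}
$$
are bijective;
\item every $B_{\lambda_i}$ is AS-regular.
\end{enumerate}
In this case the factors are noetherian, $B_\lambda\cong B'_\lambda$ for all $\lambda$, and the global dimension of $C$ is the sum of the global dimensions of its factors.
\end{maintheorem}

The ``if'' part does not need the noetherian hypothesis. Its proof produces isomorphisms $B_\lambda\to B'_\lambda$ and $B'_\lambda\to B_\lambda$. Their composite is an automorphism $\det_\lambda$ of $B_\lambda$, which extends the determinant $\det\sigma$ of \cite{ZZ1,SZL} to all slopes.

\begin{maintheorem}\label{main:nakayama}
Let $C$ be a noetherian AS-regular weighted algebra. The Nakayama automorphism $\mu_C$ induces the automorphism $\mu_{B_\lambda}\circ\det_\lambda^{-1}$ on each factor $B_\lambda$.
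\end{maintheorem}

For an AS-regular algebra $C$ of global dimension $d$, it has long been asked whether the following properties hold (see \cite{AS}, \cite[Question 1.6]{LPWZ} and \cite{FV}):
\begin{enumerate}
\item[(P1)] $\GKdim C=d$;
\item[(P2)] the Hilbert series of $C$ is $\prod_{i=1}^d(1-t^{a_i})^{-1}$ for some positive integers $a_i$;
\item[(P3)] $C$ is generated by at most $d$ elements.
\end{enumerate}
Theorem \ref{main:factorization} allows one to study them by induction on $d$. A \emph{grading of rank $r$} on $C$ is a $\mathbb Z^r$-grading whose support spans $\mathbb Q^r$, and from which the degree is obtained by a homomorphism $\mathbb Z^r\to\mathbb Z$.

\begin{maintheorem}\label{main:applications}
Let $C$ be a noetherian AS-regular algebra of global dimension $d$. In {\rm(c)} and {\rm(d)}, let the base field be algebraically closed.
\begin{enumerate}
\item If $C$ is Koszul and $\mathbb Z^2$-graded, with $C_1$ in bidegrees $(1,0)$ and $(0,1)$, then $C=A\otimes^\tau A'$, where $A$ and $A'$ are noetherian Koszul AS-regular algebras, $\tau=(\sigma,0)$, and $\sigma$ is invertible.
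\item If $C$ has a grading of rank $r$, then $r\le d$, and $r=d$ only if $C$ is a skew polynomial ring. If $r\ge d-2$, then $C$ satisfies {\rm(P1)--(P3)}.
\item If $C$ has the least dimension among the noetherian AS-regular algebras failing a given one of {\rm(P1)--(P3)}, then all eigenvalues of $\mu_C$ are roots of unity. In particular, {\rm(P1)--(P3)} hold if $d=4$ and some eigenvalue of $\mu_C$ is not a root of unity.
\item Suppose that $C$ is Koszul, and that the eigenvalues $q_1,\dots,q_n$ of $\mu_C$ on $C_1$, listed with multiplicity, have no ratio $q_i/q_j$ with $i\ne j$ equal to a root of unity. Then $n=d$, and for suitably ordered eigenvectors $x_1,\dots,x_d$ the monomials $x_1^{a_1}\cdots x_d^{a_d}$ form a basis of $C$.
\end{enumerate}
\end{maintheorem}

These results say nothing about algebras without a second grading, such as generic Sklyanin algebras, and so they do not decide (P1)--(P3) in general.

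The model for Theorem \ref{main:factorization} is the smoothness of fixed and attracting loci of torus actions (\cite{BB}). The quotient $B_\lambda$ is familiar from category $\mathcal O$ (see \cite{BLPW}). In the proof we replace $C$ by a free differential graded (DG) algebra. There the factorization is the classical Spitzer-Foata factorization of words (\cite[Chapter 5]{Lo}), and it gives DG factors and truncations analogous to the weight truncations of \cite{HL}. The difficulty is to show that the DG factors have cohomology only in degree zero. We prove, one slope at a time, that they have bounded cohomology, a perfect trivial module and the Gorenstein property. Theorem \ref{thm:amplitude} then shows that they are ordinary AS-regular algebras. That theorem is a noncommutative counterpart of a result of J\o rgensen (\cite{Jo}), and its proof uses a weak form of the local duality for DG algebras studied in \cite{BSS}.

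Section \ref{sec:prelim} sets up weighted algebras and DG algebras, and Section \ref{sec:dg} proves Theorem \ref{thm:amplitude}. The factorization is constructed in Section \ref{sec:fact}. Section \ref{sec:nak} completes the proof of Theorem \ref{main:factorization} and proves Theorem \ref{main:nakayama}. Theorem \ref{main:applications} and some examples are in Section \ref{sec:appl}.

We work over an arbitrary field $k$, and $\otimes$ stands for $\otimes_k$. Noetherian means left and right noetherian.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
A graded algebra $A$ is \emph{connected} if it is locally finite, $A_0=k$ and $A_n=0$ for $n<0$. Modules are graded left modules unless we say otherwise, and right modules are modules over the opposite algebra $A^o$. The symbols $\Hom$, $\Ext$ and $\RHom$ include the sum over all shifts of the gradings. We write $M(l)_n=M_{l+n}$, $M^*$ for the graded dual, and $H_M$ for the Hilbert series. The twists of a right and a left action by an algebra map $\phi$ are $M^\phi$ and ${}^\phi M$.

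\begin{definition}
A connected graded algebra $A$ is \emph{AS-regular of type $(d,l)$} if it has global dimension $d$ and $\RHom_A(k,A)\cong k(l)[-d]$.
\end{definition}

As in \cite{SZL}, no growth condition is imposed. The notion is left-right symmetric, and $k$ then has a finite resolution by finitely generated free modules, so $H_A^{-1}$ is a polynomial. If $A$ is also noetherian, then $\GKdim A$ is finite and equals the order of the pole of $H_A$ at $t=1$. See \cite{SZ} for these facts.

The \emph{Nakayama automorphism} $\mu_A$ is defined by $\RHom_{A^e}(A,A^e)\cong A^{\mu_A}(l)[-d]$ (\cite[Proposition 4.5]{YZ}). If $U$ is a finite dimensional module, then $\RHom_A(U,N)\cong\RHom_{A^e}(A,N\otimes U^*)$. Hence
\begin{equation}\label{eq:duality}
\RHom_A(U,N)\cong (U^*)^{\mu_A}\Lt_AN(l)[-d],
\end{equation}
naturally in $U$ and $N$.

For a locally finite graded vector space $V$ that is bounded below, put $\gamma(V)=\limsup_n\log_n\dim V_{\le n}$. If $V$ is a graded module over a finitely generated connected graded algebra, then $\GKdim V\le\gamma(V)$, with equality when $V$ is finitely generated.

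\subsection{Weighted algebras}
Let $C=\bigoplus C_{n,w}$ be a weighted algebra, where $n$ is the degree and $w\in\mathbb R$ is the weight. Modules over $C$ are bigraded. For a bigraded space $M$ put
$$
M^\lambda=\bigoplus_{n}M_{n,\lambda n},\qquad M^{>\lambda}=\bigoplus_{n>0,\ w>\lambda n}M_{n,w},
$$
and define $M^{\ge\lambda}$, $M^{<\lambda}$ and $M^{\le\lambda}$ like $M^{>\lambda}$, always with $n>0$. Replacing $w$ by $w-\lambda n$ lowers all slopes by $\lambda$. We use this freely to assume that a given slope is $0$, and then $M^0$ is the part of weight zero.

We need the cyclic left and right modules
$$
L_{\le\lambda}=C/CC^{>\lambda},\quad L_{<\lambda}=C/CC^{\ge\lambda},\quad
R_{\ge\lambda}=C/C^{<\lambda}C,\quad R_{>\lambda}=C/C^{\le\lambda}C.
$$
Greek subscripts refer to slopes, while $M_{\ge m}$ is the usual truncation by degree. We have $B_\lambda=(L_{\le\lambda})^\lambda=(R_{\ge\lambda})^\lambda$. Multiplication makes $L_{\le\lambda}$ a $(C,B_\lambda)$-bimodule and $R_{\ge\lambda}$ a $(B_\lambda,C)$-bimodule, and
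\begin{equation}\label{eq:step}
L_{\le\lambda}\otimes_{B_\lambda}k=L_{<\lambda},\qquad k\otimes_{B_\lambda}R_{\ge\lambda}=R_{>\lambda}.
\end{equation}
Negating the weights reverses all inequalities and exchanges the roles of $B_\lambda$ and $B'_\lambda$. In particular we obtain the $(C,B'_\lambda)$-bimodule $L_{\ge\lambda}=C/CC^{<\lambda}$, the $(B'_\lambda,C)$-bimodule $R_{\le\lambda}=C/C^{>\lambda}C$, and $R_{<\lambda}=k\otimes_{B'_\lambda}R_{\le\lambda}$.

Choose graded linear sections $B_\lambda\to C^\lambda$. Multiplication in order of increasing slope gives a bigraded map $\pi:\bigotimes_\lambda B_\lambda\to C$, whose source is spanned by the tensors with almost all entries equal to $1$.

\begin{lemma}\label{lem:pbw}
The map $\pi$ is surjective, and the following are equivalent:
\begin{enumerate}
\item $\pi$ is bijective;
\item $H_C=\prod_\lambda H_{B_\lambda}$;
\item every $L_{\le\lambda}$ is a free right $B_\lambda$-module;
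\item every $R_{\ge\lambda}$ is a free left $B_\lambda$-module.
\end{enumerate}
If these conditions hold both for the given and for the negated weights, then $H_{B_\lambda}=H_{B'_\lambda}$ for all $\lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:step} and the graded Nakayama lemma, homogeneous lifts of a spanning set of $L_{<\lambda}$ generate $L_{\le\lambda}$ over $B_\lambda$. Thus $H_{L_{\le\lambda}}\le H_{L_{<\lambda}}H_{B_\lambda}$ coefficientwise, with equality exactly when $L_{\le\lambda}$ is free. Only finitely many slopes occur in degrees at most $n$. In these degrees $L_{\le\lambda}$ starts as $k$, ends as $C$, and changes only at those slopes. This gives the surjectivity and the equivalence of (a), (b) and (c). Condition (d) is symmetric.

If (a) holds, the bigraded Hilbert series of $C$ is the product of those of the $B_\lambda$. The part of slope $\lambda$ of its logarithm therefore determines $H_{B_\lambda}$. The same applies to $B'_\lambda$.
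\end{proof}

So the bijectivity of $\pi$ does not depend on the sections. We say that $C$ has a \emph{two-sided PBW factorization} if it satisfies (a) and (b) of Theorem \ref{main:factorization}.

\subsection{DG algebras}
Our DG algebras and modules carry a degree, and sometimes a weight, preserved by the differential. The cohomological degree is always named as such. A DG algebra $\cA$ is \emph{connected} if it lies in cohomological degrees $\le0$, each $\cA_n$ is finite dimensional, $\cA_0=k$, and $\cA_n=0$ for $n<0$. There is then a map $\cA\to H^0(\cA)$, through which $H^0(\cA)$-modules become DG modules. We refer to \cite{Ye} for derived categories of DG modules, and recall the following standard facts.

A DG module that is bounded below in degree, and free when the differential is forgotten, is semifree: filter it by the degrees of the basis elements. A DG module $M$ whose cohomology is bounded below in degree has a minimal semifree resolution. Its basis elements, the \emph{cells} of $M$, correspond to a basis of $H(k\Lt_\cA M)$, and $M$ is perfect exactly when it has finitely many cells. In particular, $k$ is perfect on the left if and only if it is perfect on the right.

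Suppose that $k$ is perfect, $H^0(\cA)$ is noetherian, and $H(\cA)$ is finitely generated over $H^0(\cA)$. Then every DG module $M$ with $H(M)$ finitely generated over $H^0(\cA)$ is perfect. Indeed, $M$ has finitely many cells in each cohomological degree, and $k\Lt_\cA M$ has bounded cohomology.

\section{Regular DG algebras}\label{sec:dg}
This section gives a criterion for a DG algebra to be an ordinary AS-regular algebra. We use Van den Bergh's existence theorem (\cite[Theorem 6.3]{VdB}) in the following form. Let $S$ be a noetherian connected graded algebra, $\mathfrak m=S_{\ge1}$, and $\Gamma_{\mathfrak m}$ the torsion functor. Suppose that, on both sides, $\Gamma_{\mathfrak m}$ has finite cohomological dimension and $\Ext^i_S(k,M)$ is finite dimensional for all $i$ and all finitely generated $M$. Then $\Omega=\mathrm R\Gamma_{\mathfrak m}(S)^*$ is a dualizing complex. In particular, it is a bounded complex of bimodules, its cohomology is finitely generated on both sides, and $\RHom_S(\Omega,\Omega)\cong S$.

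The next lemma expresses that a dualizing complex is generically concentrated in one cohomological degree (compare \cite{YZ}).

\begin{lemma}\label{lem:generic}
In this situation, let $S$ be prime of finite GK-dimension $g$. Then $\gamma(H^i(\Omega))<g$ for all $i$ with at most one exception.
\end{lemma}
\begin{proof}
We forget the gradings. Let $Q$ be the Goldie quotient ring of $S$. An $S$-module is Goldie torsion if and only if its GK-dimension is less than $g$, and a bimodule that is finitely generated on both sides has equal left and right GK-dimensions (\cite[Chapter 5]{KL}). Hence the left and right Goldie torsion submodules of $V_i=H^i(\Omega)$ coincide. A regular element of $S$ therefore acts injectively on the left of $V_i\otimes_SQ$. It acts bijectively, since $V_i\otimes_SQ$ is a right $Q$-module of finite length. Thus $\Omega\otimes_SQ\cong Q\otimes_S\Omega\otimes_SQ$, and
$$
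Q\cong\RHom_S(\Omega,\Omega\otimes_SQ)\cong\RHom_Q(Q\otimes_S\Omega,\ Q\otimes_S\Omega\otimes_SQ).
$$
As $Q$ is simple artinian, the $(j-i)$-th cohomology of the last complex is nonzero whenever neither $V_i$ nor $V_j$ is torsion. This forces $i=j$.
\end{proof}

\begin{theorem}\label{thm:amplitude}
Let $\cA$ be a connected DG algebra and $A=H^0(\cA)$. Suppose that
\begin{enumerate}
\item $A$ is noetherian of finite GK-dimension, and $H(\cA)$ is finitely generated over $A$ on both sides;
\item $k$ is a perfect DG $\cA$-module;
\item $\RHom_\cA(k,\cA)$ has finite dimensional total cohomology.
\end{enumerate}
Then $\cA\to A$ is a quasi-isomorphism, and $A$ is AS-regular.
\end{theorem}
\begin{proof}
\emph{Step 1: the Gorenstein property.} Put $K=\RHom_\cA(k,\cA)$ and $E=H(k\Lt_\cA k)$. By (b), $H(K\Lt_\cA k)\cong E^*$. Let $[0,c]$ and $[a,b]$ be the smallest intervals containing the degrees of $E$ and of $H(K)$. Filtering $K$ by degree shows that $K\Lt_\cA k$ is a finite extension of complexes with cohomology $H(K)_n\otimes E$, for $a\le n\le b$. So it has nonzero cohomology in degrees $a$ and $b+c$. Since $E^*$ lies in degrees $[-c,0]$, we get $a=b$ and $H(K)\otimes E\cong E^*$. Hence $K\cong k(l)[-d]$ for some integers $l$ and $d$, and
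\begin{equation}\label{eq:gor}
\RHom_\cA(k,Y)\cong(k\Lt_\cA Y)(l)[-d]
\end{equation}
for every DG module $Y$. By biduality for perfect modules, the same holds on the right. It now suffices to show that the largest integer $e$ with $H^{-e}(\cA)\ne0$ is zero.

\emph{Step 2: a prime quotient.} Let $P$ be maximal among the annihilators of nonzero graded left $A$-submodules of $H^{-e}(\cA)$. It is a graded prime ideal. Put $S=A/P$, $g=\GKdim S$ and $D=\RHom_\cA(S,\cA)$, a DG $(S,\cA)$-bimodule. Then
$$
H^{-e}(D)=\{u\in H^{-e}(\cA)\mid Pu=0\}.
$$
This bimodule is faithful as a left $S$-module, and is generated on the right by finitely many homogeneous elements $u_i$. The map $x\mapsto(xu_i)_i$ embeds $S$ in a finite sum of shifts of $H^{-e}(D)$. Therefore $\gamma(H^{-e}(D))\ge g$.

\emph{Step 3: finiteness of Ext over $S$.} By (a) and (b), finitely generated $S$-modules are perfect over $\cA$, on either side. So $W=S\Lt_\cA k$ is a complex of $S$-modules with finite dimensional cohomology. It lies in cohomological degrees $\le0$, and $H^0(W)=k$. For a complex $Y$ of $S$-modules we have
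\begin{equation}\label{eq:change}
\RHom_S(W,Y)\cong\RHom_\cA(k,Y).
\end{equation}
For a finitely generated $S$-module $M$, this gives a first quadrant spectral sequence
$$
\Ext^p_S(H^{-q}(W),M)\Longrightarrow\Ext^{p+q}_\cA(k,M),
$$
whose abutment is finite dimensional by \eqref{eq:gor}. The term $\Ext_S^p(k,M)$ has no outgoing differentials, and receives differentials only from terms with smaller $p$. By induction on $p$, it is finite dimensional.

\emph{Step 4: local duality.} We claim that for every $S$-module $M$ there are isomorphisms of graded vector spaces
\begin{equation}\label{eq:local}
\Ext^i_\cA(M,\cA)\cong H^{d-i}_{\mathfrak m}(M)^*(l).
\end{equation}
Let $I$ be an injective resolution of $M$ over $S$, and put $Y=\Gamma_{\mathfrak m}I$. Since $S$ is noetherian, $I/Y$ is a bounded below complex of injective modules without $\mathfrak m$-torsion. Thus $\RHom_S(W,I/Y)=0$, and $k\Lt_\cA(I/Y)=0$ by \eqref{eq:gor} and \eqref{eq:change}. As $\cA^*$ is a union of finite dimensional right DG submodules, we obtain $\cA^*\Lt_\cA(I/Y)=0$. Hence $\cA^*\Lt_\cA M\cong\cA^*\Lt_\cA Y$.

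We have $(\cA^*\Lt_\cA-)^*\cong\RHom_\cA(-,\cA)$, so $\cA^*\Lt_\cA k\cong k(-l)[d]$. Fix $n$. The complexes $Y_{\ge n+1}$ and $Y/Y_{\ge n}$ are unions of finite dimensional subcomplexes that vanish in degree $n$. So their derived tensor products with $\cA^*$ are acyclic in degree $n+l$. It follows that
$$
H^j(\cA^*\Lt_\cA Y)_{n+l}\cong H^{j+d}(Y)_n=H^{j+d}_{\mathfrak m}(M)_n.
$$
Taking duals proves \eqref{eq:local}.

\emph{Step 5: conclusion.} The left side of \eqref{eq:local} vanishes for $i<-e$, so $\Gamma_{\mathfrak m}$ has finite cohomological dimension. Steps 3 and 4 also apply to right modules. Hence Lemma \ref{lem:generic} applies to $S$. By \eqref{eq:local}, $H^i(D)\cong H^{i-d}(\Omega)(l)$ as graded vector spaces. Step 2 now shows that $\gamma(H^i(D))<g$ for all $i\ne-e$, so these left $S$-modules are Goldie torsion. Thus $Q\otimes_SD$ has cohomology only in cohomological degree $-e$, where $Q$ is the quotient ring of $S$. Since $S$ is perfect over $\cA$,
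$$
Q\otimes_S\RHom_\cA(S,S)\cong(Q\otimes_SD)\Lt_\cA S.
$$
The cohomology of the right side lies in cohomological degrees $\le-e$. The zeroth cohomology of the left side is $Q\neq0$. Hence $e=0$.
\end{proof}

\section{Factorizations of AS-regular algebras}\label{sec:fact}
In this section $C$ is a noetherian AS-regular weighted algebra. We construct DG versions of its factors and check that Theorem \ref{thm:amplitude} applies to them.

\subsection{Derived factors}
Let $T\to C$ be the cobar construction on the bar construction of $C$. It is a quasi-isomorphism from a connected weighted DG algebra that is free as an algebra. Fix a set of homogeneous free generators, so that $T$ has a basis of words. Since $C$ is finitely generated, the slopes occurring in $T$ are bounded. We identify the derived categories of $T$ and $C$.

Applying the definitions of Section \ref{sec:prelim} to $T$ gives DG modules $\bL_{\le\lambda}$, $\bL_{<\lambda}$, $\bR_{\ge\lambda}$, $\bR_{>\lambda}$ and connected DG algebras $\bB_\lambda$. Their zeroth cohomologies are $L_{\le\lambda}$, $L_{<\lambda}$, $R_{\ge\lambda}$, $R_{>\lambda}$ and $B_\lambda$.

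\begin{lemma}\label{lem:words}
The DG module $\bL_{\le\lambda}$ is semifree over $\bB_\lambda$ on the right, and $\bR_{\ge\lambda}$ is semifree over $\bB_\lambda$ on the left. Hence
$$
\bL_{\le\lambda}\Lt_{\bB_\lambda}k\cong\bL_{<\lambda},\qquad k\Lt_{\bB_\lambda}\bR_{\ge\lambda}\cong\bR_{>\lambda}.
$$
Moreover, the complex $\bL_{\le\lambda}$ has a filtration, finite in each degree, with associated graded complex $\bL_{<\lambda}\otimes\bB_\lambda$.
\end{lemma}
\begin{proof}
Assume $\lambda=0$. The words with no suffix of positive weight form a basis of $\bL_{\le\lambda}$, and those among them of weight zero form a basis of $\bB_\lambda$. The words all of whose nonempty suffixes have negative weight form a basis of $\bL_{<\lambda}$. The words of the first kind are exactly the products $uv$ with $u$ of the third kind and $v$ of the second. This expression is unique, because $v$ must be the longest suffix of weight zero. So $\bL_{\le\lambda}$ is free over $\bB_\lambda$, and we filter it by the degree of $u$. For $\bR_{\ge\lambda}$, use prefixes.
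\end{proof}

\begin{lemma}\label{lem:cells}
Let $\bL$ be $\bL_{\le\lambda}$ (resp.\ $\bL_{<\lambda}$). Call a bidegree $(n,w)$ \emph{high} if $n>0$ and $w>\lambda n$ (resp.\ $w\ge\lambda n$).
\begin{enumerate}
\item All cells of $\bL$, except the generator $1$, are high.
\item Let $F\supseteq T$ be a DG module such that $F/T$ is semifree with a high basis and $H(F)$ vanishes in high bidegrees. Then $F\cong\bL$ in the derived category.
\item Every $H^i(\bL)$ is a finitely generated $C$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $T\to\bL$ is free on the high words that have no high proper suffix. So the cone of its inclusion into $T$ is a semifree resolution of $\bL$ of the kind described in (b). This proves (a).

If $F$ and $F'$ are both as in (b), there are no nonzero morphisms $F/T\to F'[i]$ of bidegree zero in the derived category, for any $i$. Hence $T\to F'$ extends uniquely to a morphism $F\to F'$. By symmetry and uniqueness, this is an isomorphism. This proves (b).

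For (c), start with $F_0=T$, and suppose that a semifree module $F_i$ with a finite basis has been constructed. As $C$ is noetherian, the submodule of $H^{-i}(F_i)$ generated by the high part has finitely many high generators. Form $F_{i+1}$ by adding basis elements of cohomological degree $-i-1$ that kill them. This does not change $H^j$ for $j>-i$. The union of the $F_i$ satisfies (b), and each of its cohomology modules is finitely generated.
\end{proof}

\begin{corollary}\label{cor:fg}
The algebra $B_\lambda$ is noetherian of finite GK-dimension, and every $H^i(\bB_\lambda)$ is finitely generated over $B_\lambda$ on both sides.
\end{corollary}
\begin{proof}
If $M$ is a finitely generated $C$-module and $U\subseteq M^\lambda$ is a $C^\lambda$-submodule, then $CU\cap M^\lambda=U$. So $M^\lambda$ is a noetherian $C^\lambda$-module. Apply this to $H^i(\bB_\lambda)=H^i(\bL_{\le\lambda})^\lambda$, using Lemma \ref{lem:cells}(c). On the right, use $H^i(\bB_\lambda)=H^i(\bR_{\ge\lambda})^\lambda$ and the same lemma for $T^o$ with negated weights. Finally, $\gamma(B_\lambda)\le\gamma(C)<\infty$.
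\end{proof}

\subsection{Modules with separated slopes}
The following lemma will supply condition (c) of Theorem \ref{thm:amplitude}.

\begin{lemma}\label{lem:sep}
\begin{enumerate}
\item Let $M$ and $N$ be finitely generated $C$-modules. Suppose that the weights of $N$ are bounded below, and that the largest weight of $M_n$ tends to $-\infty$ as $n\to\infty$. Then
$$
\Ext^i_C(M,N)=\varinjlim_m\Ext^i_C(M/M_{\ge m},N),
$$
and this space is finite dimensional.
\item If $\lambda<\nu$ and $c\in\mathbb R$, then $\bigoplus_{i,n}\Ext^i_C(L_{\le\lambda},C)_{n,\nu n+c}$ is finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Computing with the minimal resolution of $k_C$ shows that $\Tor^C(k,M_{\ge m})$ is a subquotient of $\Tor^C(k,k)\otimes M_{\ge m}$. So the weights of the cells of $M_{\ge m}$ tend uniformly to $-\infty$. In any fixed bidegree, therefore, $\Ext^*_C(M_{\ge m},N)$ vanishes for large $m$. This gives the formula.

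By \eqref{eq:duality}, $\Ext^*_C(k,N)$ is finite dimensional. As the degrees of $M$ are bounded below, the degrees of $\Ext^i_C(M/M_{\ge m},N)$ are bounded above independently of $m$. On the other hand, $\Ext^i_C(M,N)$ is a subquotient of a finite sum of shifts of $N$. So it is finite dimensional.

(b) We may assume that $\lambda<0<\nu$. Part (a) applies to $M=L_{\le\lambda}$ and $N=C/CC^{<0}$. We show by descending induction on $i$ that the weights of the finitely generated right module $X_i=\Ext^i_C(M,C)$ are bounded above. Since $\nu>0$, this implies the assertion.

We have $X_i=0$ for large $i$. Suppose the claim holds for all $q>i$, and consider the spectral sequence
$$
\Tor_p^C(X_q,N)\Longrightarrow\Ext^{q-p}_C(M,N).
$$
Since $N$ is perfect, the terms with $q>i$ have weights bounded above. The term $X_i\otimes_CN=X_i/X_iC^{<0}$ receives differentials only from those terms and has no outgoing ones. The abutment is finite dimensional. So the weights of $X_i/X_iC^{<0}$ are at most some $w_0$.

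If $X_i$ had a nonzero homogeneous element of weight greater than $w_0$, choose one of least degree. It is a sum of products $xy$ with $y\in C^{<0}$, where each $x\in X_i$ has smaller degree and larger weight. All such $x$ vanish, a contradiction.
\end{proof}

\subsection{Regularity of the factors}
We can now run the induction over the slopes.

\begin{theorem}\label{thm:forward}
Every factor $B_\lambda$ of $C$ is noetherian and AS-regular, only finitely many factors differ from $k$, and $H_C=\prod_\lambda H_{B_\lambda}$. Moreover, for every $\lambda$, all cells of $L_{\le\lambda}$ except the generator have slope greater than $\lambda$.
\end{theorem}
\begin{proof}
Call $\lambda\in\mathbb R$ \emph{good} if
\begin{enumerate}
\item[(i)] $\bL_{\le\lambda}\to L_{\le\lambda}$ is a quasi-isomorphism;
\item[(ii)] $\bR_{>\lambda}$ has bounded cohomology;
\item[(iii)] the $B_\kappa$ with $\kappa\le\lambda$ are AS-regular, almost all of them equal $k$, and $H_{L_{\le\lambda}}=\prod_{\kappa\le\lambda}H_{B_\kappa}$.
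\end{enumerate}
Every $\lambda$ below all slopes of $T$ is good, since then $\bL_{\le\lambda}=k$ and $\bR_{>\lambda}=T$.

Let $\lambda$ be good, put $L=L_{\le\lambda}$, and suppose that $L\ne C$. The module $L$ has finitely many cells, and at least one besides the generator. Let $\nu$ be the least slope of these other cells. By Lemma \ref{lem:cells}(a), $\nu>\lambda$. We show that $\nu$ is good and that $B_\nu\ne k$. Assume that $\nu=0$, and write $\bB=\bB_\nu$ and $\bL=\bL_{\le\nu}$.

\emph{Boundedness.} Lemma \ref{lem:cells}(b), applied to the minimal semifree resolution of $L$, gives
\begin{equation}\label{eq:const}
\bL_{<\nu}\cong L\cong\bL_{\le\kappa}\qquad(\lambda\le\kappa<\nu)
\end{equation}
in the derived category. For $\lambda<\kappa<\nu$ we get $H(\bB_\kappa)=L^\kappa=k$, so $\bR_{\ge\kappa}\to\bR_{>\kappa}$ is a quasi-isomorphism by Lemma \ref{lem:words}. In each degree, the projection $\bR_{>\lambda}\to\bR_{\ge\nu}$ is a composite of finitely many of these maps. By (ii), $\bR_{\ge\nu}$ has bounded cohomology, and so does its weight zero part $\bB$. With Corollary \ref{cor:fg}, this gives condition (a) of Theorem \ref{thm:amplitude} for $\bB$. By Lemma \ref{lem:words} and \eqref{eq:const}, $\bL$ also has bounded cohomology. So $\bL$ is perfect over $T$, by Lemma \ref{lem:cells}(c).

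\emph{The trivial module is perfect.} We have $L\cong\bL\Lt_\bB k$, and hence
$$
k\Lt_TL\cong(k\Lt_T\bL)\Lt_\bB k.
$$
The algebra $\bB$ has weight zero, and the weight zero part of $k\Lt_T\bL$ is $k$ by Lemma \ref{lem:cells}(a). Therefore
\begin{equation}\label{eq:tor}
H(k\Lt_\bB k)\cong\Tor^C(k,L)^0.
\end{equation}
This space is finite dimensional, which is condition (b).

\emph{The Gorenstein condition.} The cells of $\bL$ other than the generator have positive weight, while $\bL$ vanishes in positive weights. So evaluation at $1$ is an isomorphism $\RHom_T(\bL,\bL)^0\cong\bL^0=\bB$. Its inverse is given by right multiplication and is left $\bB$-linear. By adjunction,
$$
\RHom_\bB(k,\bB)\cong\RHom_T(\bL\Lt_\bB k,\bL)^0\cong\RHom_T(L,\bL)^0.
$$
Since $\bL$ is perfect, $\RHom_T(L,\bL)$ is a finite extension of shifts of $\RHom_C(L,C)$. Its weight zero part has finite dimensional cohomology by Lemma \ref{lem:sep}(b). This is condition (c).

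By Theorem \ref{thm:amplitude}, $\bB\to B_\nu$ is a quasi-isomorphism and $B_\nu$ is AS-regular. The space \eqref{eq:tor} has dimension at least two by the choice of $\nu$, so $B_\nu\ne k$. Lemma \ref{lem:words} shows that $\bL$ has cohomology only in cohomological degree zero, with Hilbert series $H_LH_{B_\nu}$. It also shows that $\bR_{>\nu}\cong k\Lt_\bB\bR_{\ge\nu}$ has bounded cohomology, because $k$ is perfect over $\bB$. Thus $\nu$ is good.

\emph{Termination.} In the identity
$$
H_{L_{\le\lambda}}/H_C=(H_{L_{\le\nu}}/H_C)\cdot H_{B_\nu}^{-1},
$$
all three terms are nonzero polynomials, and the last is not constant. So the passage from $\lambda$ to $\nu$ can be repeated only finitely often. We arrive at a good $\lambda$ with $L_{\le\lambda}=C$. Then $C^{>\lambda}=0$, all factors of larger slope equal $k$, and $\bL_{\le\kappa}\cong C$ for all $\kappa\ge\lambda$ by Lemma \ref{lem:cells}(b). The first assertion follows from (iii) and Corollary \ref{cor:fg}. By \eqref{eq:const}, condition (i) holds for every real number, so the last assertion follows from Lemma \ref{lem:cells}(a).
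\end{proof}

\section{Nakayama automorphisms}\label{sec:nak}
We first prove the converse of Theorem \ref{thm:forward}. The argument yields the determinants that enter the formula for the Nakayama automorphism.

\subsection{Determinants}
When $B_\lambda$ is AS-regular, we denote its type by $(d_\lambda,l_\lambda)$. Put $d_{>\lambda}=\sum_{\kappa>\lambda}d_\kappa$, and define $d_{<\lambda}$ and $l_{>\lambda}$ similarly. Shifts of the weight are omitted from the notation.

\begin{theorem}\label{thm:converse}
Let $C$ be a weighted algebra, not necessarily noetherian, with a two-sided PBW factorization whose factors $B_\lambda$ are AS-regular. Then $C$ is AS-regular of type $(\sum d_\lambda,\sum l_\lambda)$. For every $\lambda$ there is a unique graded isomorphism $\alpha_\lambda:B_\lambda\to B'_\lambda$ such that
\begin{equation}\label{eq:alpha}
\RHom_C(L_{\le\lambda},C)\cong{}^{\alpha_\lambda}R_{\le\lambda}(l_{>\lambda})[-d_{>\lambda}]
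\end{equation}
in the derived category of $(B_\lambda,C)$-bimodules.
\end{theorem}
\begin{proof}
Let $\lambda_1<\dots<\lambda_s$ be as in Theorem \ref{main:factorization}, and choose $\lambda_0<\lambda_1$. By \eqref{eq:step}, the modules $L_{\le\lambda}$ and $R_{\le\lambda}$ change only at $\lambda_1,\dots,\lambda_s$. Both equal $k$ at $\lambda_0$ and $C$ at $\lambda_s$. We prove by descending induction on $i$ that, for $\lambda=\lambda_i$, the module $L_{\le\lambda}$ is perfect and \eqref{eq:alpha} holds for the right $C$-module structures. This is clear for $i=s$.

Suppose it holds for some $i\ge1$, and assume $\lambda=\lambda_i=0$. As $L_{\le\lambda}$ has no positive weights, every element of $(L_{\le\lambda})^0=B_\lambda$ is killed by $C^{>0}$. So the endomorphisms of weight zero of $L_{\le\lambda}$ are exactly the right multiplications by elements of $B_\lambda$. Likewise, those of $R_{\le\lambda}$ are the left multiplications by elements of $B'_\lambda$. Since $\RHom_C(-,C)$ is a duality on perfect complexes, it gives an isomorphism $\alpha_\lambda:B_\lambda\to B'_\lambda$ for which \eqref{eq:alpha} holds for the bimodule structures. It is unique because the graded automorphisms of $R_{\le\lambda}$ are scalars.

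By Lemma \ref{lem:pbw}, both $L_{\le\lambda}$ and ${}^{\alpha_\lambda}R_{\le\lambda}$ are free over $B_\lambda$. Hence $L_{<\lambda}=L_{\le\lambda}\Lt_{B_\lambda}k$ is perfect, and
\begin{align*}
\RHom_C(L_{<\lambda},C)&\cong\RHom_{B_\lambda}(k,{}^{\alpha_\lambda}R_{\le\lambda})(l_{>\lambda})[-d_{>\lambda}]\\
&\cong R_{<\lambda}(l_\lambda+l_{>\lambda})[-d_\lambda-d_{>\lambda}].
\end{align*}
This is the claim for $i-1$. For $i=0$, the claim says that $C$ is AS-regular of the stated type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:factorization}]
Let $C$ be noetherian and AS-regular. Theorem \ref{thm:forward}, applied to the given and to the negated weights, together with Lemma \ref{lem:pbw} gives (a), (b) and (c), and shows that the factors are noetherian. The converse and the remaining assertions follow from Theorem \ref{thm:converse}.
\end{proof}

With the weights negated, Theorem \ref{thm:converse} gives isomorphisms $\alpha'_\lambda:B'_\lambda\to B_\lambda$ such that, up to a shift of the gradings,
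\begin{equation}\label{eq:alphaprime}
\RHom_C(L_{\ge\lambda},C)\cong{}^{\alpha'_\lambda}R_{\ge\lambda}[-d_{<\lambda}].
\end{equation}

\begin{definition}
The \emph{determinant of slope $\lambda$} is the automorphism $\det_\lambda=\alpha'_\lambda\circ\alpha_\lambda$ of $B_\lambda$.
\end{definition}

\subsection{The action on the factors}
The formula comes from computing one Ext-group in two ways.

\begin{proof}[Proof of Theorem \ref{main:nakayama}]
The bimodule defining $\mu=\mu_C$ is bigraded, so $\mu$ preserves weights and induces an automorphism $\bar\mu$ of $B_\lambda$. Assume $\lambda=0$, and drop the subscript $\lambda$ from $B$, $B'$, $\alpha$ and $\alpha'$. We suppress shifts of the degree and the weight. Let $d$ be the global dimension of $C$. Fix $n\ge1$ and put
$$
U=B/B_{\ge n},\qquad M=L_{\le\lambda}\otimes_BU,\qquad N=L_{\ge\lambda}.
$$
Then $\Ext^*_C(M,N)$ is a $(B,B')$-bimodule. We compute its nonzero part $Z$ of lowest weight. Apply the last assertion of Theorem \ref{thm:forward} to $C^o$, with both signs of the weights. It shows that, apart from the generators, the cells of $R_{\le\lambda}$ have positive weight and the cells of $R_{\ge\lambda}$ have negative weight.

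First, $L_{\le\lambda}$ is free over $B$, so \eqref{eq:alpha} gives
$$
\RHom_C(M,N)\cong\RHom_B(U,\ {}^\alpha R_{\le\lambda}\Lt_CN)[-d_{>\lambda}].
$$
The weights of $N$ are nonnegative. Hence the part of lowest weight of $R_{\le\lambda}\Lt_CN$ is $N^0=B'$. By \eqref{eq:duality} for $B$,
$$
Z\cong(U^*)^{\mu_B}\otimes_B{}^\alpha B'\cong(U^*)^{\mu_B\alpha^{-1}}.
$$

Second, $M$ is a finite extension of shifts of $L_{<\lambda}$, which equals $L_{\le\kappa}$ for some $\kappa<0$. So Lemma \ref{lem:sep}(a) applies to $M$ and $N$. Put $X=(M^*)^\mu$. By that lemma, \eqref{eq:duality} for $C$, and \eqref{eq:alphaprime},
$$
\Ext^i_C(M,N)\cong\Tor^C_{d-i}(X,N)\cong\Ext_{C^o}^{i-d+d_{<\lambda}}({}^{\alpha'}R_{\ge\lambda},X).
$$
The weights of $X$ are nonnegative. Hence the part of lowest weight of $\RHom_{C^o}(R_{\ge\lambda},X)$ is $X^0=(U^*)^{\bar\mu}$. Thus $Z\cong(U^*)^{\bar\mu\alpha'}$.

These isomorphisms respect the $(B,B')$-bimodule structures by naturality. Dualizing gives a homogeneous bimodule isomorphism ${}^{\mu_B\alpha^{-1}}U\cong{}^{\bar\mu\alpha'}U$. A homogeneous automorphism of the right $B$-module $U$ is a scalar. Therefore $\mu_B\alpha^{-1}$ and $\bar\mu\alpha'$ agree modulo $B_{\ge n}$. As $n$ is arbitrary, $\bar\mu=\mu_B\circ(\alpha'\alpha)^{-1}$.
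\end{proof}

\begin{remark}
Let $C=A\otimes^\tau A'$ with $\tau=(\sigma,0)$, as in \cite{SZL}. Give $A$ slope $0$ and $A'$ slope $1$. For $\lambda=0$ we have $B_\lambda=L_{\le\lambda}=A$ and $L_{\ge\lambda}=C$. So $\alpha'_\lambda$ is the identity, and \eqref{eq:alpha} is the definition of $\det\sigma$ in \cite{SZL}. Theorem \ref{main:nakayama} becomes $\mu_C|_A=\mu_A\circ(\det\sigma)^{-1}$, in agreement with \cite[Theorem 2]{SZL}.
\end{remark}

\section{Applications and examples}\label{sec:appl}
We begin with two direct consequences of the factorization.

\begin{corollary}\label{cor:free}
Let $C$ be a noetherian AS-regular weighted algebra with nonnegative weights. Then the subalgebra $C^0$ is noetherian and AS-regular, and $C$ is free over it on both sides.
\end{corollary}
\begin{proof}
For $\lambda=0$ we have $B_\lambda=B'_\lambda=C^0$ and $R_{\ge\lambda}=L_{\ge\lambda}=C$. Apply Theorem \ref{main:factorization} and Lemma \ref{lem:pbw}.
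\end{proof}

\begin{corollary}\label{cor:koszul}
A noetherian AS-regular weighted algebra $C$ is Koszul if and only if all its factors are. In this case $B_\lambda$ is generated by $C_{1,\lambda}$, and Theorem \ref{main:nakayama} determines $\mu_C$ completely.
\end{corollary}
\begin{proof}
For an AS-regular algebra of type $(d,l)$, the space $\Tor_i(k,k)$ lies in degrees at least $i$. By the self-duality of the minimal resolution, it lies in degrees at most $l-d+i$. So $l\ge d$, with equality exactly in the Koszul case. Now use $l-d=\sum(l_\lambda-d_\lambda)$. The rest follows from $(B_\lambda)_1=C_{1,\lambda}$.
\end{proof}

Noetherian AS-regular algebras of dimension at most three satisfy (P1)--(P3). See \cite{SZ,Zh} for dimension at most two, and \cite{AS,St} for dimension three.

\begin{proof}[Proof of Theorem \ref{main:applications}]
By Theorem \ref{main:factorization}, each of (P1)--(P3) passes from the factors to $C$. For (P1) and (P2) this follows from $H_C=\prod H_{B_\lambda}$. For (P3), choose the sections with values in the subalgebras generated by lifts of generators of the factors. These lifts then generate $C$.

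(a) Take the second component of the bidegree as the weight. By Corollary \ref{cor:koszul}, only the factors of slopes $0$ and $1$ can differ from $k$. They are the subalgebras $A=C^0$ and $A'=C^1$. Both multiplication maps $A\otimes A'\to C\leftarrow A'\otimes A$ are bijective, so $C=A\otimes^\tau A'$ for a bijective twisting map $\tau$ preserving bidegrees. It restricts to a bijection $A'_1\otimes A\to A\otimes A'_1$. This says that $\tau=(\sigma,0)$ with $\sigma$ invertible.

(b) Define the weight by an injective homomorphism $\mathbb Z^r\to\mathbb R$. Elements of equal slope then have proportional multidegrees, so each factor is supported on one ray. Let $s$ be the number of factors different from $k$. Their rays span $\mathbb Q^r$, so $s\ge r$. Their dimensions are positive and add up to $d$. Hence $r\le d$, and each factor has dimension at most $d-r+1$. If $r\ge d-2$, this is at most three, and (P1)--(P3) follow.

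If $r=d$, the factors are polynomial rings $k[x_i]$, and the multidegrees of $x_1,\dots,x_d$ are linearly independent. The ordered monomials in homogeneous lifts of the $x_i$ form a basis of $C$ and have distinct multidegrees. So $x_jx_i=q_{ij}x_ix_j$ for $i<j$. The factorization in the opposite order shows that $q_{ij}\ne0$.

(c) The generalized eigenspaces of $\mu_C$ grade $C$ by a finitely generated subgroup $G$ of $k^\times$. Define the weight by a homomorphism $G\to\mathbb R$ whose kernel is the torsion subgroup. If at least two factors differ from $k$, all factors have dimension less than $d$, which contradicts the minimality of $C$. So $C=C^\lambda$ for some $\lambda$, and $\Tor^C_d(k,k)$ has weight $\lambda l$, where $(d,l)$ is the type of $C$. On the other hand, the homological determinant of $\mu_C$ is $1$ by \cite{RRZ}. That is, $\mu_C$ acts trivially on $\Tor^C_d(k,k)$, which therefore has weight zero. Hence $\lambda=0$, and all eigenvalues are roots of unity. The statement for $d=4$ follows, since (P1)--(P3) hold in smaller dimensions.

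(d) Use the weight defined in (c). Each $C_{1,\lambda}$ has dimension at most one. By Corollary \ref{cor:koszul}, every factor different from $k$ is an AS-regular algebra on one generator of degree one, hence a polynomial ring. There are $n$ such factors, and Theorem \ref{main:factorization} gives the result.
\end{proof}

The first two examples show why Theorem \ref{main:factorization} needs more than twisted tensor products of subalgebras generated in degree one.

\begin{example}
Let $C$ be the enveloping algebra of the Heisenberg Lie algebra, generated by $x$ and $y$ of degree one and weights $-1$ and $1$, with $z=yx-xy$ central. The factors are $k[x]$, $k[z]$ and $k[y]$. The middle one is the quotient of $C^0=k[xy,z]$ by $(xy)$, and its slope is not the slope of a generator.
\end{example}

\begin{example}
Let $C$ be the algebra of quantum $2\times2$ matrices, with generators $a,b,c,d$ and relations
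$$
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-da=(q-q^{-1})bc,
$$
where $q\in k^\times$ and $q^2\ne1$. Give $a,b,c,d$ the weights $0,1,-1,0$. The factors are $k[c]$, $k[a,d]$ and $k[b]$. The middle factor is commutative, so it does not lift to a graded subalgebra of $C^0$.

For $\lambda=0$ we have $L_{\le\lambda}=C/Cb$ and $L_{\ge\lambda}=C/Cc$. Both $\alpha_\lambda$ and $\alpha'_\lambda$ send $a$ to $q^{-1}a$ and $d$ to $qd$. Theorem \ref{main:nakayama} gives the familiar values $\mu_C(a)=q^2a$ and $\mu_C(d)=q^{-2}d$.
\end{example}

\begin{example}
The noetherian hypothesis cannot simply be dropped from Theorem \ref{main:factorization}. The algebra $k\langle x,y,z\rangle/(xz+y^2+zx)$ is AS-regular of dimension two and has exponential growth (\cite{Zh}). With weights $-1,0,1$ it has at least three factors different from $k$. By Theorem \ref{thm:converse}, it has no two-sided PBW factorization with AS-regular factors.

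Both orders are needed in Theorem \ref{thm:converse}. The algebra $k\langle x,y\rangle/(yx)$, with weights $0$ and $1$, is the product of its factors $k[x]$ and $k[y]$ in increasing order, but it is not AS-regular.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS}
M. Artin and W. Schelter, \emph{Graded algebras of global dimension $3$}, Adv. Math., \textbf{66} (1987), 171--216.

\bibitem{BB}
A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math., \textbf{98} (1973), 480--497.

\bibitem{BLPW}
T. Braden, A. Licata, N. Proudfoot and B. Webster, \emph{Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality}, Ast\'erisque, \textbf{384} (2016), 75--179.

\bibitem{BSS}
M. K. Brown, A. J. Soto Levins and P. Sridhar, \emph{Existence of balanced dualizing dg-modules}, arXiv:2506.02398, 2025.

\bibitem{FV}
G. Fl\o ystad and J. E. Vatne, \emph{Artin-Schelter regular algebras of dimension five}, Banach Center Publ., \textbf{93} (2011), 19--39.

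\bibitem{HL}
D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc., \textbf{28} (2015), 871--912.

\bibitem{In}
C. Ingalls, \emph{A classification of four-dimensional Koszul Artin-Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues}, arXiv:2612.06596, 2026.

\bibitem{Jo}
P. J\o rgensen, \emph{Amplitude inequalities for differential graded modules}, Forum Math., \textbf{22} (2010), 941--948.

\bibitem{Kh}
V. K. Kharchenko, \emph{A quantum analog of the Poincar\'e-Birkhoff-Witt theorem}, Algebra and Logic, \textbf{38} (1999), 259--276.

\bibitem{KL}
G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem{Lo}
M. Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.

\bibitem{LPWZ}
D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang, \emph{Regular algebras of dimension $4$ and their $A_\infty$-Ext-algebras}, Duke Math. J., \textbf{137} (2007), 537--584.

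\bibitem{RRZ}
M. Reyes, D. Rogalski and J. J. Zhang, \emph{Skew Calabi-Yau triangulated categories and Frobenius Ext-algebras}, Trans. Amer. Math. Soc., \textbf{369} (2017), 309--340.

\bibitem{RZ}
D. Rogalski and J. J. Zhang, \emph{Regular algebras of dimension $4$ with $3$ generators}, Contemp. Math., \textbf{562} (2012), 221--241.

\bibitem{SZL}
Y. Shen, G.-S. Zhou and D.-M. Lu, \emph{Nakayama automorphisms of twisted tensor products}, arXiv:1708.05317, 2017.

\bibitem{St}
D. R. Stephenson, \emph{Artin-Schelter regular algebras of global dimension three}, J. Algebra, \textbf{183} (1996), 55--73.

\bibitem{SZ}
D. R. Stephenson and J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc., \textbf{125} (1997), 1593--1605.

\bibitem{VdB}
M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra, \textbf{195} (1997), 662--679.

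\bibitem{WSL}
X. Wang, Y. Shen and D.-M. Lu, \emph{Artin-Schelter regularity of $R$-smash products}, preprint, quoted in \cite{SZL}.

\bibitem{Ye}
A. Yekutieli, \emph{Derived categories}, Cambridge Univ. Press, 2020.

\bibitem{YZ}
A. Yekutieli and J. J. Zhang, \emph{Homological transcendence degree}, Proc. Lond. Math. Soc., \textbf{93} (2006), 105--137.

\bibitem{Zh}
J. J. Zhang, \emph{Non-noetherian regular rings of dimension $2$}, Proc. Amer. Math. Soc., \textbf{126} (1998), 1645--1653.

\bibitem{ZZ1}
J. J. Zhang and J. Zhang, \emph{Double Ore extensions}, J. Pure Appl. Algebra, \textbf{212} (2008), 2668--2690.

\bibitem{ZZ2}
J. J. Zhang and J. Zhang, \emph{Double extension regular algebras of type (14641)}, J. Algebra, \textbf{322} (2009), 373--409.

\bibitem{ZL1}
G.-S. Zhou and D.-M. Lu, \emph{Artin-Schelter regular algebras of dimension five with two generators}, J. Pure Appl. Algebra, \textbf{218} (2014), 937--961.

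\bibitem{ZL2}
G.-S. Zhou and D.-M. Lu, \emph{Lyndon words for Artin-Schelter regular algebras}, arXiv:1403.0385, 2014.

\end{thebibliography}
\end{document}
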